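\documentclass[twocolumn,pra,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{Optimal Joint Estimation of Both Displacement Parameters at a Dissipative Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I determine the best precision with which the magnitude $F$ and the phase $\chi$ of a force can be estimated together from the steady state of a lossy quadratic bosonic lattice. Let the force act on $N$ modes, let all modes decay at rate $\gamma$, and let the probe hold $\bar n$ excitations. The minimum of $\delta F^2+F^2\delta\chi^2$ per run, over all quadratic Hamiltonians and all quantum measurements, is exactly $(4\gamma^2/N)[1-\sqrt{\bar n/(\bar n+1)}]$. It is reached by homodyne detection of two modes that become soft at the same dissipative phase transition. Both uncertainties then vanish at the critical point, which removes the error floor of the existing Rabi-lattice sensor. At a given peak quadrature variance the same probe is optimal even among time-dependent quadratic Hamiltonians, for every weighting of the two parameters.
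\end{abstract}

\maketitle

\section{Introduction}

A system near a phase transition responds strongly to weak perturbations, and this makes it a candidate for a sensor \cite{Zanardi,Garbe}. For a single parameter, dissipative critical sensors can saturate the limits imposed by loss \cite{Alushi,Blinova}. Two difficulties appear when there are several parameters. A critical point usually amplifies only one combination of them, and the optimal measurements for different parameters may be incompatible.

Both difficulties arise in the estimation of the magnitude and the phase of a force. Ivanov \cite{Ivanov} proposed to read these two parameters from the steady state of a dissipative Rabi lattice. For one and two sites he showed that the quantum Cram\'er-Rao bound on either parameter can be made to vanish at the transition, and that the bound on the total error can lie below the standard quantum limit. The other parameter keeps a finite error, however. The total never falls below $2\gamma^2/N$, however many excitations the probe holds.

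Later work has clarified related problems. Criticality can reduce incompatibility \cite{DiFresco}. Previdi \emph{et al.}\ \cite{Previdi} used the simultaneous closing of two gaps in a Dicke dimer to improve the scaling of the Fisher information for pairs of Hamiltonian parameters. For one component of a force, G\'orecki \emph{et al.}\ \cite{Gorecki} found the maximal information per unit time (see also \cite{Khalili}). Yokomizo \emph{et al.}\ \cite{Yokomizo} bounded, up to constants, the information emitted by a monitored lattice in terms of its size and excitation number. Yoshimura and Hamazaki \cite{Yoshimura} related the entropy production of a single stationary mode to its sensitivity to a subsequent displacement. For a sudden displacement of a given Gaussian state, the attainable two-parameter precision can be computed \cite{Genoni,Bradshaw,Chang}. These results do not say which dissipative probe is best for the joint estimation, or how precise it can be.

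In this work I answer both questions for quadratic lattices with uniform loss. I first show that both errors vanish when two suitably oriented modes become soft together. The main result is a matching lower bound, valid for every quadratic Hamiltonian, any number of auxiliary modes and every measurement. It is exact at every excitation number. I then find the complete trade-off between the two errors at fixed peak variance, allowing time-dependent Hamiltonians.

Section~\ref{sec:frame} recalls the estimation theory, and Sec.~\ref{sec:model} defines the probe. Sections~\ref{sec:one} and \ref{sec:two} treat probes with one and two soft modes. Section~\ref{sec:multi} gives the general bounds, whose proofs are in the appendices. Section~\ref{sec:end} concludes.

\section{Theoretical Framework for Joint Estimation}\label{sec:frame}

I set $\hbar=1$ and use the quadratures $\hat x_k=\hat a_k^\dagger+\hat a_k$ and $\hat p_k=i(\hat a_k^\dagger-\hat a_k)$, collected in $\hat R=(\hat x_1,\hat p_1,\dots)^\T$. They obey $[\hat R_j,\hat R_k]=2iJ_{jk}$. Here $J$ is a direct sum of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, of whatever size the context requires. A Gaussian state has a mean $d$ and a covariance matrix $V$, with $V=1$ for the vacuum. The uncertainty principle reads \cite{Weedbrook}
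\begin{equation}
\Gamma=V+iJ\ge0 .
\end{equation}

The force is described by $\theta=(F\sin\chi,-F\cos\chi)^\T$. Consider a locally unbiased estimator based on $\nu$ runs, and let $\Sigma$ be $\nu$ times its covariance matrix. The total error per run is
\begin{equation}
\E=\tr\Sigma=\nu(\delta F^2+F^2\delta\chi^2),
\end{equation}
where the polar form applies for $F\ne0$. In the notation of Ref.~\cite{Ivanov}, $\E=\nu\omega^2(\delta q^2+\delta p^2)$.

In the Gaussian states considered below, $V$ is independent of $\theta$ and $d$ has a constant derivative $D=\partial d/\partial\theta$. The quantum Fisher information matrix (QFIM) is then $\mathcal F=D^\T V^{-1}D$, and $\E\ge\tr\mathcal F^{-1}$. This bound ignores incompatibility and is in general not attainable.

I use instead the following form of Holevo's bound \cite{Holevo,Bradshaw}. For every measurement, including collective measurements on the $\nu$ copies, there is a real matrix $U$ with two columns such that
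\begin{equation}
U^\T D=1,\qquad \Sigma\ge U^\T\Gamma U .\label{holevo}
\end{equation}
The inequality is between complex Hermitian matrices. Its short derivation is recalled in Appendix~\ref{app:holevo}.

\section{Sensing Protocol}\label{sec:model}

The probe has $M$ modes, and the force acts on the first $N\le M$ of them. The state obeys
\begin{align}
\partial_t\hat\rho&=-i[\hat H,\hat\rho]+\gamma\sum_{k=1}^M\big(2\hat a_k\hat\rho\hat a_k^\dagger-\{\hat a_k^\dagger\hat a_k,\hat\rho\}\big),\notag\\
\hat H&=\hat H_0+\frac F2\sum_{k=1}^N(\hat a_k^\dagger e^{i\chi}+\hat a_ke^{-i\chi}).\label{master}
\end{align}
The probe Hamiltonian is $\hat H_0=\frac14\hat R^\T\mathsf H\hat R$, with $\mathsf H$ an arbitrary real symmetric matrix.

This class contains the lattice of Ref.~\cite{Ivanov}. There each site has the Rabi Hamiltonian $\omega\hat a^\dagger\hat a+\frac\Omega2\sigma^z+g\hat x\sigma^x$. In the limit $\Omega\to\infty$ at fixed $\lambda^2=4g^2/(\omega\Omega)$, the spin is frozen in its lower state and the site Hamiltonian becomes $\omega\hat a^\dagger\hat a-\frac14\omega\lambda^2\hat x^2$ \cite{Hwang,Ivanov}. All Rabi lattices below are understood in this same limit.

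Define the drift matrix $A=\gamma-J\mathsf H$, which satisfies $AJ+JA^\T=2\gamma J$. The moments evolve according to
\begin{align}
\dot d&=-Ad+\sqrt N\,B\theta,\notag\\
\dot\Gamma&=-A\Gamma-\Gamma A^\T+2\gamma(1+iJ).\label{moments}
\end{align}
The $2M\times2$ matrix $B$ consists of $N$ unit blocks divided by $\sqrt N$, followed by zeros. Hence $B^\T B=1$ and $JB=BJ$.

In the normal phase all eigenvalues of $A$ have positive real parts. The steady state is then Gaussian, with
\begin{equation}
D=\sqrt N A^{-1}B,\qquad A\Gamma+\Gamma A^\T=2\gamma(1+iJ).\label{steady}
\end{equation}
In each run the probe relaxes to this state and is measured once. The lost excitations are not detected. The resource is the number of excitations in the absence of the force,
\begin{equation}
\bar n=\tfrac14\tr(V-1).
\end{equation}
It also fixes the rate $2\gamma\bar n$ at which the drive must supply quanta. The force only adds excitations, so the lower bounds below remain true if those are counted as well.

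\section{One Soft Mode}\label{sec:one}

For a single mode $\tr A=2\gamma$, so that $A+(\det A)A^{-1}=2\gamma$. The steady-state covariance matrix is therefore
\begin{equation}
V=\tfrac12\big[1+(\det A)A^{-1}A^{-\T}\big].\label{Vone}
\end{equation}
A normal mode of frequency $\omega_j$ in a uniform Rabi lattice has
\begin{equation}
A_j=\begin{pmatrix}\gamma&-\omega_j\\ \omega_j-\omega\lambda^2&\gamma\end{pmatrix},\label{Aj}
\end{equation}
and it becomes soft when $\det A_j\to0$.

For one site, or for two sites with hopping $\kappa$, the force drives a single normal mode. Its frequency is $\omega_j=\omega$ or $\omega_j=\omega+\kappa$, respectively. Equation~(\ref{Vone}) gives $\mathcal F^{-1}=(A_jA_j^\T+\det A_j)/(2N)$, and hence
\begin{equation}
\E\ge\frac{4\gamma^2+(\omega\lambda^2-2\omega_j)^2}{2N}\ge\frac{2\gamma^2}{N}.\label{floor}
\end{equation}
The first inequality is the result of Ref.~\cite{Ivanov}, rewritten to display the floor. Only the combination $\gamma\theta_1+\omega_j\theta_2$ is amplified at the transition.

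Equation~(\ref{Vone}) also limits any array of uncoupled sites. For one mode, the real part of Eq.~(\ref{steady}) gives $\tr V^{-1}=2$, so
\[
\tr\mathcal F=\frac{\tr[V^{-1}(2V-1)]}{\det A}=\frac2{\det A}.
\]
Moreover, $2\det A\,\tr V=\tr(AA^\T)+2\det A\ge(\tr A)^2=4\gamma^2$. Thus $\tr\mathcal F\le\tr V/\gamma^2$ for each site. Adding the sites and using $\E\ge4/\tr\mathcal F$ yields
\begin{equation}
\E\ge\frac{\gamma^2}{\bar n+N/2}\qquad\text{(uncoupled sites)}.\label{uncoupled}
\end{equation}

\section{Two Soft Modes}\label{sec:two}

The floor disappears if two modes that respond to different components of the force become soft together. This is the counterpart, for displacements, of the double gap closing used in Ref.~\cite{Previdi}.

It can already happen in the unmodified lattice of Ref.~\cite{Ivanov}. Take three sites and $\gamma\ne\omega$. Couple the first two with $\kappa=\gamma^2/\omega-\omega$ and leave the third uncoupled. The force drives the modes $\omega_1=\gamma^2/\omega$ and $\omega_2=\omega$, which extend over $N_1=2$ and $N_2=1$ sites. For both of them
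\[
\det A_j=\omega\omega_j(\lambda_{\rm c}^2-\lambda^2),\qquad\lambda_{\rm c}^2=1+\gamma^2/\omega^2 .
\]
The remaining mode is stable, since its determinant is linear in $\lambda^2$, positive at $\lambda=0$, and equal to $2\kappa^2$ at $\lambda_{\rm c}$. By Eqs.~(\ref{Vone}) and (\ref{Aj}), the position of mode $j$ gives an unbiased estimate of $\gamma\theta_1+\omega_j\theta_2$ with variance
\begin{equation}
\frac{\det A_j\,(\det A_j+\gamma^2+\omega_j^2)}{2N_j}.
\end{equation}
The two positions commute and the two combinations are linearly independent. Hence $\E=O(\lambda_{\rm c}-\lambda)$.

The optimal probe amplifies two orthogonal components. Let $M\ge2$, let $\hat a_{\rm f}=N^{-1/2}\sum_{k\le N}\hat a_k$ be the driven mode, and let $\hat a_\perp$ be any normalized mode orthogonal to it. For $0<\alpha<\pi/2$ and $0\le\epsilon<\gamma$ define
\begin{align}
\hat b_1&=\hat a_{\rm f}\cos\alpha+\hat a_\perp\sin\alpha,\notag\\
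\hat b_2&=\hat a_{\rm f}\sin\alpha-\hat a_\perp\cos\alpha,\notag\\
\hat H_0&=-\frac\epsilon2\big(\hat b_1^2-\hat b_2^2+{\rm H.c.}\big).\label{Hopt}
\end{align}
The dissipator keeps its form in the new modes. Let $\hat X_j,\hat P_j$ be the quadratures of $\hat b_j$, and measure
\begin{equation}
\hat Q_+=\frac{\hat X_1+\hat P_1}{\sqrt2},\qquad \hat Q_-=\frac{\hat X_2-\hat P_2}{\sqrt2}.
\end{equation}
Such a commuting pair is familiar from dual homodyne detection \cite{Genoni,Bradshaw} and from back-action evasion \cite{Tsang}. In Refs.~\cite{Genoni,Bradshaw} the signal is read from squeezed quadratures, whereas here it is read from the antisqueezed ones.

Put $\theta_\pm=(\theta_1\pm\theta_2)/\sqrt2$, $N_+=N\cos^2\alpha$, $N_-=N\sin^2\alpha$ and $\Delta=\gamma-\epsilon$. Equation~(\ref{moments}) gives
\begin{align}
\partial_t\langle\hat Q_\pm\rangle&=-\Delta\langle\hat Q_\pm\rangle+\sqrt{N_\pm}\,\theta_\pm,\notag\\
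\partial_t{\rm Var}\,\hat Q_\pm&=-2\Delta\,{\rm Var}\,\hat Q_\pm+2\gamma .\label{Qeq}
\end{align}
The stationary variance of $\hat Q_\pm$ is $\gamma/\Delta$. The estimators $\Delta Q_\pm/\sqrt{N_\pm}$ are independent and unbiased for every $\theta$, so no prior knowledge of $\chi$ is needed. Along the axes $\theta_\pm$,
\begin{equation}
\Sigma=\gamma\Delta\;{\rm diag}(1/N_+,1/N_-).\label{Sigmaopt}
\end{equation}
The quadratures conjugate to $\hat Q_\pm$ have variance $\gamma/(\gamma+\epsilon)$, and all other modes are empty. Therefore $\bar n=\epsilon^2/(\gamma^2-\epsilon^2)$. For $\alpha=\pi/4$ one obtains $\delta F^2=F^2\delta\chi^2=2\gamma\Delta/(\nu N)$, and the total error equals
\begin{equation}
\E_*(\bar n)=\frac{4\gamma^2}{N}\left(1-\sqrt{\frac{\bar n}{\bar n+1}}\right).\label{Estar}
\end{equation}
It is below the floor (\ref{floor}) as soon as $\bar n>1/3$. Near the transition it vanishes as $2\gamma^2/(N\bar n)$.

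This probe has a Rabi-lattice realization. For even $N$, split the sites into two connected halves of equal size, with no bonds between the halves, and take
\begin{align}
\hat H_0={}&\sum_k\Big(\omega\hat a_k^\dagger\hat a_k+\frac\Omega2\sigma_k^z+g\hat r_k\sigma_k^x\Big)\notag\\
&+\kappa\sum_{\langle kl\rangle}(\hat a_k-\hat a_l)^\dagger(\hat a_k-\hat a_l),\label{lattice}
\end{align}
with $\kappa>0$. Here $\hat r_k=\hat x_k$ in the first half and $\hat r_k=\hat p_k$ in the second. At $\lambda^2=2$ the site Hamiltonians reduce to $\mp\frac\omega2(\hat a_k^2+{\rm H.c.})$. The uniform modes of the two halves do not feel the hopping, so they realize Eq.~(\ref{Hopt}) with $\epsilon=\omega$ and $\alpha=\pi/4$. The transition is at $\omega=\gamma$, and $\hat Q_\pm$ are sums of local quadratures.

Let $0=\kappa_0<\kappa_1\le\dots$ be the eigenvalues of the hopping term in one half, taking the two halves to have the same bonds. Equation~(\ref{Vone}) gives
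\begin{equation}
\bar n=\sum_{j=0}^{N/2-1}\frac{\omega^2}{\gamma^2+\kappa_j^2-\omega^2}.
\end{equation}
For $N=2$ the lattice attains Eq.~(\ref{Estar}) exactly. For larger $N$, the terms with $j\ge1$ add at most $N\gamma^2/(2\kappa_1^2)$ excitations, which is negligible near the transition or for strong hopping. When they are negligible, $\E\propto N^{-2}$ at a fixed number of excitations per site. This is the Heisenberg scaling of distributed sensing \cite{Zhuang}, here for both parameters at once. By Eq.~(\ref{uncoupled}), uncoupled sites give at best $N^{-1}$.

\section{General Multi-Mode Case}\label{sec:multi}

One might hope to improve on Eq.~(\ref{Estar}) with more soft modes, exceptional points, directional amplification or a non-Gaussian measurement. The main result excludes all of these.

\emph{For every $M\ge N$, every quadratic Hamiltonian with a stable drift matrix, and every locally unbiased measurement of the steady state,}
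\begin{equation}
\E\ge\frac{4\gamma^2}{N}\left(1-\sqrt{\frac{\bar n}{\bar n+1}}\right).\label{main}
\end{equation}
\emph{For $M\ge2$, the probe (\ref{Hopt}) attains equality at every $\bar n\ge0$.}

The proof begins by eliminating the Hamiltonian. Take $U$ from Eq.~(\ref{holevo}) and put $W=\sqrt NA^{-\T}U$. Then $B^\T W=1$ and $N\Sigma\ge W^\T A\Gamma A^\T W$. Expanding $(A-s\gamma)\Gamma(A-s\gamma)^\T\ge0$ with the help of Eq.~(\ref{steady}) gives, for all $s>0$,
\begin{equation}
S\equiv\frac{N\Sigma}{\gamma^2}\ge W^\T\big[2s-s^2V+is(2-s)J\big]W .\label{key}
\end{equation}

This already shows that two soft modes are necessary. Let $v_1\ge v_2\ge\dots$ be the eigenvalues of $V$. There is a real unit vector $z$ for which $Wz$ is orthogonal to the leading eigenvector, and $|Wz|\ge|B^\T Wz|=1$. Taking $s=1/v_2$ gives
\begin{equation}
\E\ge\frac{\gamma^2}{Nv_2}.
\end{equation}
The total error can therefore vanish only if two variances diverge.

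The exact bound (\ref{main}) needs the imaginary part of Eq.~(\ref{key}), together with a constraint on the spectrum of a stationary $V$. The derivation is completed in Appendix~\ref{app:main}. It also covers unequal decay rates $\gamma_k\ge\gamma$, for which Eq.~(\ref{main}) holds with $\bar n$ replaced by $\bar n+\frac14$.

Near the transition the optimum is the same even if incompatibility is ignored. Appendix~\ref{app:qfi} shows that every probe with uniform loss and $\bar n>1$ obeys
\begin{equation}
\tr\mathcal F^{-1}\ge\E_*(\bar n)\,\frac{\big(1-\sqrt{(\ln\bar n)/\bar n}\big)^2}{1+\bar n^{-2}} .\label{qfibound}
\end{equation}
This also settles the case of a warm bath asymptotically. A thermal occupation $n_{\rm b}$ leaves $D$ unchanged, and multiplies $V$, $\mathcal F^{-1}$ and the error (\ref{Sigmaopt}) by $\mu=2n_{\rm b}+1$. The number of excitations above equilibrium is $n_{\rm ex}=\mu\bar n$, where $\bar n$ is the zero-temperature value. The minimal error is thus $[1+o(1)]\,2\mu^2\gamma^2/(Nn_{\rm ex})$ as $n_{\rm ex}/\mu\to\infty$, and the same probe attains it.

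Next I allow an arbitrary time dependence $\mathsf H(t)$, which includes quenches, periodic drives and squeezing sequences. The probe starts in any $\theta$-independent Gaussian state and is measured at the end.

\emph{If $V(t)\le v_*$ throughout the evolution, then for any duration and any locally unbiased measurement}
\begin{equation}
\frac1{\nu\,\delta F^2}+\frac1{\nu F^2\delta\chi^2}\le\tr\Sigma^{-1}\le\frac{Nv_*}{\gamma^2}.\label{tradeoff}
\end{equation}
The proof is in Appendix~\ref{app:time}. The steady state of Eq.~(\ref{Hopt}) has $v_*=\gamma/\Delta$, so Eq.~(\ref{Sigmaopt}) gives $\tr\Sigma^{-1}=Nv_*/\gamma^2$ for every $\alpha$. A common phase rotation of $\hat b_{1,2}$ in $\hat H_0$ rotates the axes of $\Sigma$. Hence \emph{every} positive matrix with $\tr\Sigma^{-1}=Nv_*/\gamma^2$ is attained, and time-dependent control brings no advantage at fixed peak variance.

Suppose instead that the excitation number never exceeds $\bar n$. Then one may take $v_*=(\sqrt{\bar n}+\sqrt{\bar n+1})^2$, by Eq.~(\ref{pairsum}) below. Since $\E\ge4/\tr\Sigma^{-1}$, Eq.~(\ref{tradeoff}) gives $\E>\E_*(\bar n)/2$. Under this constraint, time-dependent control gains less than a factor of two.

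Finally, the vanishing error is paid for in time, because relaxation takes a time of order $1/\Delta$. For runs of duration $T$, any strategy that does not detect the lost excitations obeys
\begin{equation}
\tr\Sigma^{-1}\le\frac{NT}{2\gamma}.\label{timebound}
\end{equation}
This includes nonlinear Hamiltonians, lossless ancillas and feedback. It is the two-parameter form of the bound in Ref.~\cite{Gorecki} and follows from a standard simulation argument (Appendix~\ref{app:time}). Start the probe (\ref{Hopt}) in the vacuum exactly at the transition, $\Delta=0$. Equation~(\ref{Qeq}) then gives
\begin{equation}
\tr\Sigma^{-1}=\frac{NT^2}{1+2\gamma T},
\end{equation}
which saturates Eq.~(\ref{timebound}) for $\gamma T\gg1$ with a single readout. If readout and reset cost no time, repeated heterodyne detection of undriven oscillators reaches about $80\%$ of the same limit, in parallel with the one-parameter case \cite{Gorecki}. The unbounded gain in Eq.~(\ref{Estar}) is therefore a gain per readout.

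\section{Conclusion}\label{sec:end}

A dissipative phase transition can enhance both conjugate displacement parameters at once. It must make two modes soft, and a Rabi lattice with local homodyne readout is enough. The error (\ref{Estar}) is the exact minimum over all quadratic steady-state probes with uniform loss and over all measurements. The same family of probes traces out the whole optimal trade-off at fixed peak variance.

Two questions remain open. The optimal constant for time-dependent control at fixed excitation number is determined here only within a factor of two. Also, at finite spin frequency the Rabi lattice is no longer quadratic, and of the bounds above only Eq.~(\ref{timebound}) is proved for it.

\appendix

\section{Reduction to linear observables}\label{app:holevo}

Let $\hat Y_j$ be the first-moment operator of the estimation error of $\theta_j$ at the working point. For any measurement with finite variances, the covariance matrix of the estimator dominates the Hermitian matrix $\langle\hat Y_j\hat Y_k\rangle$ \cite{Holevo}.

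Set $U_{kj}={\rm Tr}(\hat Y_j\,\partial\hat\rho/\partial d_k)$. Local unbiasedness is then $U^\T D=1$. The remainder $\hat Y^\perp=\hat Y-U^\T(\hat R-d)$ satisfies ${\rm Tr}(\hat Y_j^\perp\partial\hat\rho/\partial d_k)=0$. For a Gaussian state,
\begin{equation}
\frac{\partial\hat\rho}{\partial d_k}=\frac12\big\{[V^{-1}(\hat R-d)]_k,\hat\rho\big\}=-\frac i2\big[(J\hat R)_k,\hat\rho\big].
\end{equation}
Hence both the anticommutator and the commutator of $\hat Y^\perp$ with $\hat R-d$ have zero mean. It follows that
\[
\langle\hat Y_j\hat Y_k\rangle=(U^\T\Gamma U)_{jk}+\langle\hat Y_j^\perp\hat Y_k^\perp\rangle .
\]
The last matrix is positive semidefinite, which proves Eq.~(\ref{holevo}) for $\nu=1$.

For $\nu$ copies, the same argument gives matrices $U_1,\dots,U_\nu$ whose sum $U$ satisfies $U^\T D=1$. By convexity, $\Sigma\ge\nu\sum_iU_i^\T\Gamma U_i\ge U^\T\Gamma U$.

\section{Derivation of the bound at fixed excitation number}\label{app:main}

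If $M=1$, append an idle damped mode in the vacuum. This changes neither $\bar n$ nor the error, so assume $M\ge2$.

The matrices $\Pi_\pm=(1\pm iJ)/2$ are complementary orthogonal projectors. They define a norm on complex vectors,
\begin{equation}
\|u\|_*^2=|u|^2+|u^\dagger iJu|=2\max_\pm|\Pi_\pm u|^2 .
\end{equation}
Since $\Pi_\pm B^\T=B^\T\Pi_\pm$ and $B^\T$ is a contraction,
\begin{equation}
\|B^\T u\|_*\le\|u\|_* .\label{contract}
\end{equation}

A rotation of the $\theta$ plane preserves $\tr\Sigma$ and the stated properties of $B$. Use it to make the columns $w_1,w_2$ of $W$ orthogonal, and write $w_j=\sqrt{t_j}\,e_j$ with unit vectors $e_j$. Define
\begin{align}
y_j&=\max\{1,e_j^\T Ve_j\},& c&=|e_1^\T Je_2|,\notag\\
y&=\sqrt{y_1y_2},& \xi&=(\sqrt{y_1}-\sqrt{y_2})^2,
\end{align}
and $\beta=2-1/y\in[1,2)$. I bound the error and the excitation number in terms of $y$ and $\xi$, and then eliminate these two variables.

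\subsection{The error}

Apply Eq.~(\ref{contract}) to $u=Wz$ with $z=(1/t_1,i/t_2)^\T$, for which $B^\T u=z$. This gives
\[
\Big(\frac1{t_1}+\frac1{t_2}\Big)^2\le\frac1{t_1}+\frac1{t_2}+\frac{2c}{\sqrt{t_1t_2}} .
\]
Since $2/\sqrt{t_1t_2}\le1/t_1+1/t_2$, it follows that $1/t_1+1/t_2\le1+c$. With $\sigma_j=S_{jj}/t_j$, the Cauchy-Schwarz inequality then yields
\begin{equation}
(1+c)\tr S\ge(\sqrt{\sigma_1}+\sqrt{\sigma_2})^2 .\label{b1}
\end{equation}

The difference of the two sides of Eq.~(\ref{key}) is a positive semidefinite $2\times2$ matrix. Its diagonal entries are at most $t_j(\sigma_j-2s+s^2y_j)$. Because $S$ is real, the imaginary part of its off-diagonal entry has modulus $\sqrt{t_1t_2}\,c\,|s(2-s)|$. Hence, for all $s>0$,
\begin{equation}
\prod_{j=1,2}(\sigma_j-2s+s^2y_j)\ge c^2s^2(2-s)^2,\label{b2}
\end{equation}
and each factor is nonnegative. The choice $s=1/y_j$ shows that $r_j=\sigma_j-1/y_j\ge0$.

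From now on fix $s=1/y$, so that $2-s=\beta$. Put
\[
\ell=s^2\xi=\frac1{y_1}+\frac1{y_2}-2s,\qquad m=\tfrac14(\sqrt{r_1}+\sqrt{r_2})^2 .
\]
The factors in Eq.~(\ref{b2}) are then $r_j+\ell$. Using $0\le\sqrt{r_1r_2}\le m$,
\begin{align}
(cs\beta)^2&\le(\sqrt{r_1r_2}-\ell)^2+4m\ell\notag\\
&\le\max\{\ell(\ell+4m),\,(m+\ell)^2\}.
\end{align}
The square root of either entry is at most $\beta(m+\ell/4)+\ell/\beta$. For the first entry this is the inequality of arithmetic and geometric means. For the second it follows from $\beta\ge1$ and $\beta/4+1/\beta\ge1$. With $Z=s+m+\ell/4$ we therefore have
\begin{equation}
(1+c)s\le Z+\ell/\beta^2 .\label{b3}
\end{equation}

On the other hand, $\sqrt{\sigma_1\sigma_2}\ge s+\sqrt{r_1r_2}$ by the Cauchy-Schwarz inequality. The right side of Eq.~(\ref{b1}) is thus at least $4s+\ell+4m=4Z$. Combining this with Eq.~(\ref{b3}) and $Z\ge s$ gives
\begin{equation}
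\frac4{\tr S}\le\frac{1+c}Z\le\frac1s+\frac{\ell}{\beta^2s^2}=y+\frac\xi{\beta^2}.\label{step1}
\end{equation}

\subsection{The excitation number}

Multiply $AV+VA^\T=2\gamma$ by $V^{-1}$ and take the trace. Since $\tr A=2M\gamma$, this gives the known stationarity condition \cite{Rudnicki,Yoshimura}
\begin{equation}
\tr V^{-1}=2M .\label{trinv}
\end{equation}
Also, $V\pm iJ\ge0$ implies $\|V^{-1/2}JV^{-1/2}\|\le1$, that is, $V\ge J^\T V^{-1}J$. Comparing ordered eigenvalues,
\begin{equation}
v_j\,v_{2M+1-j}\ge1 .\label{pairs}
\end{equation}
In particular $v_1\ge v_2\ge1$.

Let $f(x)=x-1+\beta^{-2}(1/x-1)$. By Eq.~(\ref{trinv}), $4\bar n=\sum_jf(v_j)$. Split this sum into three parts.

(i) The two smallest eigenvalues contribute at least $2\min_{x>0}f(x)=-2(1-1/\beta)^2$.

(ii) For $3\le j\le2M-2$ use $f(x)\ge(1-\beta^{-2})\ln x$. By Eq.~(\ref{pairs}), these terms have a nonnegative sum.

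(iii) Each of the two numbers $e_j^\T Ve_j$ is at most $v_1$, and their sum is at most $v_1+v_2$. The function $f(\max\{x,1\})$ is convex and nondecreasing. Weak majorization \cite{Bhatia} therefore gives
\begin{align*}
f(v_1)+f(v_2)&\ge f(y_1)+f(y_2)\\
&\ge y_1+y_2-2+(2s-2)/\beta^2 .
\end{align*}

Adding the three parts and using $s=2-\beta$, we find $4\bar n\ge y_1+y_2+2/\beta-4$. Define
\begin{equation}
\psi(x)=\frac{x^2}{2x-1}=\frac1{1-(1-1/x)^2}.
\end{equation}
Since $y_1+y_2=2y+\xi$ and $4\psi(y)=2y+2/\beta$, the inequality reads
\begin{equation}
\bar n+1\ge\psi(y)+\xi/4 .\label{step2}
\end{equation}

\subsection{Combination of the two estimates}

Let
\[
h=\frac{\beta-1}{\beta^4}=\frac{y^3(y-1)}{(2y-1)^4}.
\]
Its maximum is at $\beta=4/3$, so $h\le27/256<1/9$. We have $\psi'(y)=2h\beta^2$, and $\psi''(x)=2/(2x-1)^3$ is decreasing for $x\ge1$. Furthermore $\xi\le(y-1)^2$, because the difference equals $(y_1-1)(y_2-1)$. Taylor's theorem gives
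\begin{align}
\psi\Big(y+\frac\xi{\beta^2}\Big)-\psi(y)&\le2h\xi+\frac{\xi\,(y-1)^2}{\beta^4(2y-1)^3}\notag\\
&=\xi\Big(2h+\frac{h^2}{\psi(y)}\Big)\le\frac\xi4,
\end{align}
where the last step uses $\psi\ge1$ and $2/9+1/81<1/4$.

Together with Eq.~(\ref{step2}) this shows $\psi(y+\xi/\beta^2)\le\bar n+1$. As $\psi$ increases on $[1,\infty)$,
\begin{equation}
y+\frac\xi{\beta^2}\le\left(1-\sqrt{\frac{\bar n}{\bar n+1}}\right)^{-1}.
\end{equation}
Inserting this in Eq.~(\ref{step1}) proves Eq.~(\ref{main}).

\subsection{Unequal decay rates}

If all $\gamma_k\ge\gamma$, then $A\Gamma+\Gamma A^\T\ge2\gamma(1+iJ)$. Equations~(\ref{key}) and (\ref{step1}) are therefore unchanged, and only Eq.~(\ref{trinv}) is lost. For any state, Eq.~(\ref{pairs}) gives
\begin{equation}
4\bar n\ge\sum_{j=1}^M\Big(v_j+\frac1{v_j}-2\Big).\label{pairsum}
\end{equation}
Keeping two terms and arguing as in (iii), we obtain $4\bar n\ge y_1+y_2+2s-4$. Since $2/\beta\le1+2s$, Eq.~(\ref{step2}) holds with $\bar n+\frac14$ in place of $\bar n$, and so does Eq.~(\ref{main}).

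\section{Derivation of the bound on the QFIM}\label{app:qfi}

Appendix~\ref{app:main} uses only that $\Sigma$ is real, symmetric and satisfies Eq.~(\ref{holevo}). For any $U=(u_1,u_2)$ with $U^\T D=1$ we may choose $\Sigma=U^\T VU+|u_1^\T Ju_2|\,1$. Hence
\begin{equation}
\tr(U^\T VU)+2|u_1^\T Ju_2|\ge\E_*(\bar n).\label{c1}
\end{equation}

Write $\E_Q=\tr\mathcal F^{-1}$. Assume $\E_Q<\E_*$, since otherwise there is nothing to prove. Then $\E_Q<2\gamma^2/(N\bar n)$. Take $U=V^{-1}D\mathcal F^{-1}$, so that $U^\T D=1$ and $\tr(U^\T VU)=\E_Q$. From $\Gamma\ge0$ we also have $2|u_1^\T Ju_2|\le\E_Q$.

Let $U_t=e^{-A^\T t}U$. The real and imaginary parts of Eq.~(\ref{steady}) give
\begin{align}
\tr(U_\tau^\T VU_\tau)&=2\gamma\int_\tau^\infty\tr(U_t^\T U_t)\,dt\le\E_Q,\notag\\
U_\tau^\T JU_\tau&=e^{-2\gamma\tau}U^\T JU .
\end{align}
Moreover $U_\tau^\T D=1-K$, with $K=\sqrt N\int_0^\tau U_t^\T B\,dt$. The Cauchy-Schwarz inequality gives
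\[
\|K\|^2\le\frac{N\tau\E_Q}{2\gamma}\le\frac{\gamma\tau}{\bar n}.
\]

Choose $\gamma\tau=\ln\bar n$, so that $\|K\|<1$, and apply Eq.~(\ref{c1}) to $U_\tau(1-K)^{-\T}$. The factor $(1-K)^{-\T}$ multiplies each term by at most $(1-\|K\|)^{-2}$. Therefore
\[
\E_*\le\E_Q\,\frac{1+\bar n^{-2}}{(1-\|K\|)^2},
\]
which proves Eq.~(\ref{qfibound}).

\section{Derivation of the bounds for time-dependent protocols}\label{app:time}

Let $\Phi(T,t)$ be the propagator of $\dot d=-A(t)d$, so that $D=\sqrt N\int_0^T\Phi(T,t)B\,dt$. Take $U$ from Eq.~(\ref{holevo}) and a nonzero $z\in\mathbb C^2$. Put $u(t)=\Phi(T,t)^\T Uz$, which obeys $\dot u=A^\T u$. Define
\[
\zeta=u^\dagger iJu,\qquad G=|u|^2+\zeta,\qquad L=u^\dagger\Gamma u .
\]
Equation~(\ref{moments}) and $AJ+JA^\T=2\gamma J$ give
\begin{equation}
\dot\zeta=2\gamma\zeta,\qquad \dot L=2\gamma G .
\end{equation}

The sign of $\zeta$ is thus constant in time. Complex conjugation of $z$ reverses this sign, and changes neither $z^\dagger\Sigma z$ nor $\|z\|_*$. We may therefore assume $\zeta\ge0$. Then $G=\|u\|_*^2$, and $0<L\le v_*G$ because $v_*\ge1$.

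Now $z=D^\T Uz=\sqrt N\int_0^TB^\T u\,dt$. By Eq.~(\ref{contract}),
\begin{align}
\|z\|_*&\le\sqrt N\int_0^T\!\sqrt G\,dt\le\frac{\sqrt{Nv_*}}{2\gamma}\int_0^T\!\frac{\dot L}{\sqrt L}\,dt\notag\\
&\le\frac{\sqrt{Nv_*L(T)}}\gamma .
\end{align}
Since $L(T)\le z^\dagger\Sigma z$, we conclude that $\Sigma>0$ and
\begin{equation}
\Sigma\ge\frac{\gamma^2}{Nv_*}(1+iJ).\label{d1}
\end{equation}
For a steady state the same argument applies with the lower limit $-\infty$.

In two dimensions $1+iJ=\phi\phi^\dagger$ with $\phi=(1,-i)^\T$. Equation~(\ref{d1}) is therefore equivalent to $\phi^\dagger\Sigma^{-1}\phi=\tr\Sigma^{-1}\le Nv_*/\gamma^2$. The left inequality in Eq.~(\ref{tradeoff}) is $1/\Sigma_{jj}\le(\Sigma^{-1})_{jj}$, taken along the radial and tangential directions.

Equation~(\ref{timebound}) follows from the channel-simulation method of Refs.~\cite{Demkowicz,Takeoka}. A coherent field of amplitude $a_{\rm in}$ entering a loss channel adds only the Hamiltonian $i\sqrt{2\gamma}(a_{\rm in}\hat a^\dagger-a_{\rm in}^*\hat a)$ to the master equation \cite{Gardiner}. For $a_{\rm in}=(\theta_1+i\theta_2)/\sqrt{8\gamma}$ this is the force term in Eq.~(\ref{master}).

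Any protocol that does not detect the lost field is thus equivalent to a $\theta$-independent measurement on $N$ coherent inputs of total duration $\nu T$. These inputs depend on $\theta$ through one collective temporal mode, which has $V=1$ and $d=\sqrt{N\nu T/(2\gamma)}\,\theta$. Applying Eq.~(\ref{holevo}) to that mode gives $\Sigma\ge2\gamma(1+iJ)/(NT)$, which is equivalent to Eq.~(\ref{timebound}).

\end{document}
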